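\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Counting the bound states of soft quantum waveguides}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the two-dimensional Schr\"odinger operator whose potential is a channel of a fixed profile along an infinite curve. The profile may be shallow, asymmetric or sign-changing. The curve may be strongly bent, provided its distant parts separate at least logarithmically. We prove that the spectrum below the threshold of the straight channel is squeezed, eigenvalue by eigenvalue, between the spectra of the operators $-\D^2/\D s^2-C^{\pm1}\omega^2$, where $\omega$ is a moving average of the curvature. In particular, the sum of the square roots of the binding energies is comparable to the squared $H^{-1}$ norm of the curvature. For small curvature we make the comparison asymptotically exact. This gives the fourth-power law for weak bends, the critical decay of the curvature, and the rate at which eigenvalues accumulate.
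\end{abstract}

\noindent{\it Keywords}: Quantum waveguides, regular potentials, eigenvalue counting, Lieb--Thirring inequalities, cut locus

\section{Introduction}

A quantum particle moving in a bent guide can be trapped by the bend. This is known for strips with hard walls \cite{ES89,GJ92,DE95} and for leaky wires, where the strip is replaced by an attractive $\delta$ interaction on a curve \cite{EI01}; both models are treated in \cite{EK15}. The usual explanation is that the longitudinal motion is governed by $-\D^2/\D s^2-\frac14\gamma^2$, where $\gamma$ is the curvature. As a description of the eigenvalues, this picture belongs to the limit of thin guides \cite{DE95,WT14}.

Soft waveguides, in which the confinement comes from a regular potential of a fixed profile, were introduced by Exner \cite{Ex20}. He gave a sufficient condition for the existence of a bound state. He also asked whether every bend produces one, how the number of eigenvalues depends on the geometry, and whether the binding energy of a weak bend is of the fourth order in the angle. Later work concentrated on the first question. Existence was proved for a circular arc joining two halflines \cite{KKK21}. Exner and Vugalter \cite{EV24} proved it for curves with finitely many bends that are straight outside a compact set, if the profile is symmetric or the curve is convex. Other results concern closed channels \cite{EL21} and three dimensions \cite{Ex22,ES26}. We know of no two-sided description of the eigenvalues of a strongly bent guide, even for hard walls, where upper bounds of Lieb--Thirring type are available \cite{ELW04}.

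The aim of this paper is to give such a description. Let $\epsilon_0$ be the spectral threshold of the straight channel and $\lambda_j$ the eigenvalues of the bent one below it. Let $-\mu_j(W)$ be the negative eigenvalues of $-\D^2/\D s^2-W$. Our main result, Theorem~\ref{thm:main}, says that
$$
\mu_j(C^{-1}\omega^2)\le\epsilon_0-\lambda_j\le\mu_j(C\omega^2)\quad\text{for all } j,\qquad
\omega(s)=\int_0^\infty\ee^{-t}\gamma(s-t)\,\D t .
$$
No small parameter is involved, and $C$ is uniform over the class of curves considered. Thus the one-dimensional picture is correct up to constants for every profile, once the curvature is averaged. Theorem~\ref{thm:sharp} identifies the exact effective potential when the curvature is small, either everywhere or at infinity.

The difficulty is that a soft guide feels the cut locus of the curve, where parallel coordinates fail. We factor out the transverse ground state, taken as a function of the distance from the curve, as in the trial functions of \cite{KKK21,EL21,EV24}. We then show that the cut locus is always attractive and that its effect is at most quadratic in $\omega$. The attraction is a local form of the inequality of Sz.-Nagy and Hartman for the length of parallel curves \cite{SN59,Ha64}; the vector field we use to express it appears in micromagnetics \cite{RS01}. The correction that lowers the energy of our trial functions is a version of the Goldstone--Jaffe argument \cite{GJ92}.

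The assumptions are listed in the next section. Sections~\ref{s:dist} and \ref{s:gs} contain the geometric and analytic preliminaries. The main theorem and its consequences are proved in Section~\ref{s:count}, and the asymptotic results in Section~\ref{s:asym}. We close with some questions that remain open.

\section{Statement of the problem}

The profile of the channel is a real function $v\in L^\infty(\R)$. We put $h=-\partial_u^2+v$ and $\epsilon_0=\inf\sigma(h)$, and assume that
\begin{enumerate}[(a)]
\item there are $a,\kappa>0$ such that $v(u)-\epsilon_0\ge\kappa^2$ for $|u|>a$.
\end{enumerate}
This covers the compactly supported wells of \cite{Ex20}. It also allows repulsive parts, tails, and different potential levels on the two banks. The number $\epsilon_0$ is a simple isolated eigenvalue with a normalized eigenfunction $\phi>0$. The Riccati equation for $\phi'/\phi$ shows that
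\begin{equation}\label{phi}
|\phi'|+|\phi''|\le C\phi,\qquad \operatorname{sgn}(u)\,\phi'(u)\le-\kappa\phi(u)\quad\text{for } |u|\ge a .
\end{equation}
In particular, $\phi\le C\ee^{-\kappa|u|}$.

Let $\Gamma:\R\to\R^2$ be a $C^2$ curve parametrized by arc length. We write $\perp$ for the rotation by $\frac\pi2$ and $\nn(t)=(\cos t,\sin t)$. The normal is $\dot\Gamma^\perp=\nn(\theta)$ with a continuous angle $\theta(s)$, and the curvature is $\gamma=\dot\theta$. The map $x(s,u)=\Gamma(s)+u\,\nn(\theta(s))$ has Jacobian $1-u\gamma(s)$. We assume that
\begin{enumerate}[(a)]\setcounter{enumi}{1}
\item $|\gamma|\le\gamma_0$, and for some $b>a$ with $b\gamma_0<1$ the map $x(\cdot,\cdot)$ is injective on $\R\times[-b,b]$;
\item $|\Gamma(s)-\Gamma(t)|\ge\frac{120}{\kappa}\ln(1+|s-t|)-B$ for some $B$ and all $s,t$.
\end{enumerate}
Assumption (c) is a quantitative form of the condition $|\Gamma(s)-\Gamma(t)|\to\infty$ of \cite{Ex20}. It holds, for instance, for Lipschitz graphs, for a parabola, and for any curve with two non-parallel straight ends. Throughout, $C$ and $c$ are positive constants depending only on $v,a,\kappa,b,\gamma_0,B$.

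The curve divides the plane into two unbounded domains $\Omega_\pm$, with the normal pointing into $\Omega_+$. Let $d(x)=\pm\operatorname{dist}(x,\Gamma)$ for $x\in\overline{\Omega}_\pm$. In the strip $\Omega^b=\{|d|<b\}$ we use the coordinates $(s,u)$, so that $u=d$. The Hamiltonian is
$$
H_\Gamma=-\Delta+v(d(x)),\qquad D(H_\Gamma)=H^2(\R^2).
$$
For a straight line its spectrum is $[\epsilon_0,\infty)$.

For $E\ge0$ let $\NN_\Gamma(E)$ be the dimension of the spectral subspace of $H_\Gamma$ for the interval $(-\infty,\epsilon_0-E)$. It equals the maximal dimension of a subspace of $H^1(\R^2)$ on which the form
$$
q_E[\psi]=\int_{\R^2}\big(|\nabla\psi|^2+(v(d)-\epsilon_0+E)\psi^2\big)\,\D x
$$
is negative definite. It suffices to consider real functions, and we write $q=q_0$. Similarly, for a bounded real $W$ let $\NN(W;E)$ be the maximal dimension of a subspace of $H^1(\R)$ on which $\|\dot f\|^2+E\|f\|^2-\int Wf^2$ is negative definite.

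Finally, we set
$$
\omega(s)=\int_0^\infty\ee^{-t}\gamma(s-t)\,\D t,\qquad k(s)=(1+s^2)^{-2},\qquad Q=\omega^2+k*\omega^2 .
$$
Then $\omega+\dot\omega=\gamma$, $|\omega|\le\gamma_0$, $|\dot\omega|\le2\gamma_0$, and $k*Q\le CQ$. If $|\omega|\le\delta$ on the $r$-neighbourhood of a measurable set $Y\subset\R$, with $r\ge1$, then
\begin{equation}\label{Qsmall}
\sup_YQ\le C(\delta^2+r^{-1}),\qquad \int_YQf^2\le C\|\omega f\|^2+C(\delta^2+r^{-1})\|\dot f\|^2 .
\end{equation}
To get the second bound, insert $f(s)^2\le2f(t)^2+2|s-t|\int_{[s,t]}\dot f^2$ into $\int_Y\int k(s-t)\,\omega(t)^2f(s)^2\,\D t\,\D s$ and use $\int_{|t|>r}t^2k(t)\,\D t\le C/r$. In particular, for all $f\in H^1(\R)$,
\begin{equation}\label{Qgen}
\int Qf^2\le C\|\omega f\|^2+C\|\dot f\|^2 .
\end{equation}

\section{The distance function}\label{s:dist}

Almost every $x\in\R^2$ has a unique nearest point $\Gamma(s_x)$ on the curve. Then $x=x(s_x,d(x))$ and
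$$
\nabla d=\nn:=\nn(\vartheta),\qquad \vartheta(x):=\theta(s_x).
$$
Since $|1-u\gamma|\le1+\gamma_0|u|$, a change of variables gives
\begin{equation}\label{area}
\int_{\R^2}\ee^{-\kappa|d(x)|/8}F(s_x)\,\D x\le C\int_\R F(s)\,\D s\qquad\text{for } F\ge0 .
\end{equation}
The map $x\mapsto s_x$ jumps at the cut locus, so we need a better way to extend functions from the curve to the plane. For $f\in H^1_{\rm loc}(\R)$ we put
$$
\tilde f(x)=\frac{\int p(x,t)f(t)\,\D t}{\int p(x,t)\,\D t},\qquad p(x,t)=\big(2+|d(x)|-|x-\Gamma(t)|\big)_+ .
$$

\begin{lemma}\label{l:ext}
The function $\tilde f$ is locally Lipschitz, and $\tilde f(x)$ depends only on the values $f(t)$ with $|t-s_x|\le L:=C\ee^{\kappa|d(x)|/60}$. Almost everywhere,
$$
|\tilde f(x)-f(s_x)|^2+|\nabla\tilde f(x)|^2\le C\ee^{\kappa|d(x)|/8}\,(k*\dot f^2)(s_x).
$$
\end{lemma}
\begin{proof}
If $p(x,t)>0$, then $|\Gamma(t)-\Gamma(s_x)|\le2|d(x)|+2$, so $|t-s_x|\le L$ by (c). We have $p\ge1$ for $|t-s_x|\le1$, and $|\nabla_xp|\le2$. Hence $|\tilde f(x)-f(s_x)|$ and $|\nabla\tilde f(x)|$ are bounded by $CL$ times the oscillation of $f$ on $[s_x-L,s_x+L]$. The square of this oscillation is at most $2L\int_{|t-s_x|\le L}\dot f^2\le CL^5(k*\dot f^2)(s_x)$. Finally, $L^7\le C\ee^{\kappa|d|/8}$.
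\end{proof}

Let $\tilde\vartheta$ be the extension of $\theta-\omega$. The derivative of $\theta-\omega$ is $\omega$, so the lemma yields
\begin{equation}\label{w}
w:=(\vartheta-\tilde\vartheta)^2+|\nabla\tilde\vartheta|^2\le C\ee^{\kappa|d|/8}\,Q(s_x).
\end{equation}
The next lemma determines the sign of the contribution of the cut locus.

\begin{lemma}\label{l:cut}
Let $\Sigma(t)=\nn(t)-t\,\nn(t)^\perp$. The distribution $\dv\Sigma(\vartheta)$ vanishes in $\Omega^b$. It is a non-positive measure in $\Omega_+$ and a non-negative measure in $\Omega_-$.
\end{lemma}
\begin{proof}
We have $\Sigma'(t)=t\,\nn(t)$. In $\Omega^b$ the function $\vartheta$ is $C^1$ and constant along the normals, which gives the first claim. Reversing the orientation of $\Gamma$ exchanges $\Omega_\pm$ and replaces $\Sigma(\vartheta)$ by $-\Sigma(\vartheta)+\pi\nabla^\perp d$. It is therefore enough to work near a point $x_0\in\Omega_+$.

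Suppose that $\Gamma(s_1)$ and $\Gamma(s_2)$, $s_1<s_2$, are both nearest to $x_0$. The arc between them and the two segments joining them to $x_0$ form a simple loop. The unbounded connected set $\Omega_-$ misses this loop and lies to the right of the arc, so the loop is positively oriented. Its exterior angles are $\frac\pi2$ at both points $\Gamma(s_i)$, and the angle at $x_0$ lies in $(-\pi,\pi)$. By Hopf's theorem the total turning is $2\pi$, hence $0<\theta(s_2)-\theta(s_1)<2\pi$.

The nearest points of $x_0$ form a compact set. Consequently, in a neighbourhood of $x_0$ the values of $\vartheta$ lie in an interval of length less than $2\pi$, and $\vartheta$ is a smooth function of $\nabla d$ there. The distance is locally semiconcave in $\Omega_+$. Thus $\nabla d$ and $\vartheta$ have bounded variation near $x_0$, and the singular part of the symmetric matrix measure $D^2d$ is non-positive.

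We use the chain rule \cite[Thm.~3.96]{AFP00}: for a $C^1$ Lipschitz map $F$,
$$
DF(\vartheta)=F'(\vartheta)\otimes D^{\rm d}\vartheta+\big(F(\vartheta_+)-F(\vartheta_-)\big)\otimes\nu\,\D l .
$$
Here $D^{\rm d}\vartheta$ is the diffuse part of the derivative, $\D l$ is the length measure on the jump set, and the normal $\nu$ points to the side with the trace $\vartheta_+$. Take first $F=\nn(\cdot)$. The symmetry of $\nn^\perp\otimes D^{\rm d}\vartheta$ implies $\nn\cdot D^{\rm d}\vartheta=0$, so $\dv\Sigma(\vartheta)$ has no diffuse part.

On the jump set write $\vartheta_\pm=\bar\vartheta\pm\beta$ with $0<\beta<\pi$. Then $\nn(\vartheta_+)-\nn(\vartheta_-)=2\sin\beta\;\nn(\bar\vartheta)^\perp$. The jump part of $D^2d$ is symmetric and non-positive, which forces $\nu=-\nn(\bar\vartheta)^\perp$. Therefore
$$
\big(\Sigma(\vartheta_+)-\Sigma(\vartheta_-)\big)\cdot\nu=-\int_{-\beta}^\beta(\bar\vartheta+t)\sin t\,\D t=-\int_{-\beta}^\beta t\sin t\,\D t<0 . \qedhere
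$$
\end{proof}

\section{Ground-state representation}\label{s:gs}

We put $\Phi=\phi(d)$ and write functions from $H^1(\R^2)$ as $\psi=\Phi g$. Define
\begin{gather*}
\EE[g]=\int_{\R^2}\Phi^2|\nabla g|^2,\qquad P_\rho[g]=\frac12\int_{\R^2}\nn\cdot\nabla\big(\rho'(d)\,g^2\big),\\
\BB_R[g]=\int_{|d|\ge R}w\,\Phi^2g^2,\qquad \GG[g]=\int_\R\int_{-b}^bQ(s)\,g(s,u)^2\,\D u\,\D s ,
\end{gather*}
where $\rho\in W^{2,\infty}(\R)$ satisfies $|\rho|+|\rho'|+|\rho''|\le C\phi^2$. Since $|\nabla d|=1$ and $(v-\epsilon_0)\phi=\phi''$, expanding the gradient gives
\begin{equation}\label{gsr}
q[\Phi g]=\EE[g]+P_{\phi^2}[g].
\end{equation}
If $\rho'(d)g^2$ is supported where the coordinates $(s,u)$ are valid, an integration by parts in $u$ yields
\begin{equation}\label{tube}
P_\rho[g]=\frac12\iint\gamma(s)\,\rho'(u)\,g^2\,\D s\,\D u .
\end{equation}

\begin{proposition}\label{p:P}
Let $\Phi g\in H^1(\R^2)$ and $\BB_0[g]<\infty$.
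\begin{enumerate}[(i)]
\item If $R\ge0$ and $\rho=0$ on $(-R,R)$, then $|P_\rho[g]|\le C\sqrt{\EE[g]\BB_R[g]}+C\BB_R[g]$.
\item We have $P_{\phi^2}[g]\le C\sqrt{\EE[g]\BB_0[g]}$.
\end{enumerate}
\end{proposition}
\begin{proof}
By truncation and mollification we may take $g\in C_0^\infty$. Put $Z=\rho'(d)g^2$ and $\tilde\nn=\nn(\tilde\vartheta)$. Then $|\nn-\tilde\nn|^2=2\,\nn\cdot(\nn-\tilde\nn)\le w$, and $\dv\tilde\nn=\tilde\nn^\perp\cdot\nabla\tilde\vartheta$.

(i) Write $\nn=(\nn-\tilde\nn)+\tilde\nn$ and integrate the second part by parts. This gives
\begin{align*}
2P_\rho[g]={}&\int\nn\cdot(\nn-\tilde\nn)\,\rho''(d)g^2+\int\rho'(d)\,(\nn-\tilde\nn)\cdot\nabla g^2\\
&+\int Z\,(\nn-\tilde\nn)^\perp\cdot\nabla\tilde\vartheta-\int g^2\,\nabla^\perp\big(\rho(d)\big)\cdot\nabla\tilde\vartheta .
\end{align*}
The first and third integrals are bounded by $C\BB_R$. As $\int\nabla^\perp(g^2\rho(d))\cdot\nabla\tilde\vartheta=0$, the last term equals $\int\rho(d)\nabla^\perp g^2\cdot\nabla\tilde\vartheta$. This term and the second one are bounded by $C\sqrt{\EE\BB_R}$, by the Schwarz inequality.

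(ii) Let $\rho=\phi^2$ and use $\nn=\Sigma(\vartheta)+\vartheta\,\nn^\perp$. By \eqref{phi}, $Z\le0$ for $d\ge a$ and $Z\ge0$ for $d\le-a$. Lemma~\ref{l:cut} therefore gives $\int\Sigma(\vartheta)\cdot\nabla Z\le0$. Hence
$$
2P_{\phi^2}[g]\le\int\vartheta\,\nabla^\perp\Phi^2\cdot\nabla g^2=\int(\vartheta-\tilde\vartheta)\nabla^\perp\Phi^2\cdot\nabla g^2-\int\Phi^2\,\nabla^\perp\tilde\vartheta\cdot\nabla g^2 ,
$$
and the Schwarz inequality completes the proof.
\end{proof}

The weight $w$ need not be small far from the curve. To control it there we use the space $\HH_E$ of those $\psi\in H^1(\R^2)$ which solve $(-\Delta+v(d)-\epsilon_0+E)\psi=0$ in $\{|d|>a\}$. By (a), the form $q_E$ is coercive on $H^1_0(\{|d|>a\})$. So $H^1(\R^2)$ is the $q_E$-orthogonal sum of this space and $\HH_E$, and $\NN_\Gamma(E)$ may be computed on $\HH_E$ alone.

\begin{lemma}\label{l:far}
If $E\ge0$ and $\Phi g\in\HH_E$, then $\BB_R[g]\le C\ee^{-\kappa R/4}\GG[g]$ for $R\ge b$. Moreover, $\BB_0[g]\le C\GG[g]$ and
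\begin{equation}\label{crude}
q[\Phi g]\ge\tfrac12\EE[g]-C\GG[g].
\end{equation}
\end{lemma}
\begin{proof}
The function $\psi=\Phi g$ satisfies $\Delta\psi^2\ge2\kappa^2\psi^2$ in $\{|d|>a\}$. Let $\chi\ge0$ be a smooth function of $d$ that vanishes in a neighbourhood of $[-a,a]$ and equals one for $|d|\ge\frac12(a+b)$. By (b), $\nabla\chi$ and $\Delta\chi$ are bounded, and
$$
(-\Delta+2\kappa^2)(\chi\psi^2)\le\psi^2\Delta\chi-2\dv(\psi^2\nabla\chi).
$$
Convolving with the positive kernel $\frac1{2\pi}K_0(\sqrt2\kappa|\cdot|)$, we obtain
$$
\psi(x)^2\le C\int_{\Omega^b}\ee^{-\kappa|x-x'|}\psi(x')^2\,\D x'\qquad\text{for } |d(x)|\ge b .
$$
In this integral $|x-x'|\ge|d(x)|-b$ and $|\Gamma(s_x)-\Gamma(s_{x'})|\le2|x-x'|+2b$. Hence (c) gives $\ee^{-\kappa|x-x'|}\le C\ee^{-\kappa|d(x)|/2}k(s_x-s_{x'})$. With $G(s)=\int_{-b}^bg^2\,\D u$, it follows from \eqref{w} and \eqref{area} that
$$
\BB_R[g]\le C\ee^{-\kappa R/4}\int Q\,(k*G)=C\ee^{-\kappa R/4}\int(k*Q)\,G\le C\ee^{-\kappa R/4}\GG[g].
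$$
By \eqref{w}, the part of $\BB_0$ coming from $\Omega^b$ is also at most $C\GG$. Now \eqref{crude} follows from \eqref{gsr} and Proposition~\ref{p:P}(i) with $R=0$.
\end{proof}

\section{The number of bound states}\label{s:count}

\begin{theorem}\label{thm:main}
Under assumptions (a)--(c) there is a constant $C$, depending only on $v,a,\kappa,b,\gamma_0,B$, such that
$$
\NN(C^{-1}\omega^2;E)\le\NN_\Gamma(E)\le\NN(C\omega^2;E)\qquad\text{for all } E\ge0 .
$$
\end{theorem}
\begin{proof}
\emph{Lower bound.} Let $f\in H^1(\R)$. Choose $\chi\in C_0^\infty(-b,b)$ equal to one on $[-a,a]$, and set
$$
g_0=\chi(d)f(s_x)+(1-\chi(d))\tilde f .
$$
Lemma~\ref{l:ext}, together with \eqref{area}, \eqref{w} and \eqref{Qgen}, gives
$$
\EE[g_0]\le C\|\dot f\|^2,\quad \BB_0[g_0]\le C(\|\dot f\|^2+\|\omega f\|^2),\quad \|\Phi g_0\|^2\le C(\|\dot f\|^2+\|f\|^2).
$$
By Proposition~\ref{p:P}(ii),
\begin{equation}\label{g0}
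q[\Phi g_0]\le C\|\dot f\|^2+C\|\dot f\|\,\|\omega f\| .
\end{equation}
No multiple of $\|\omega f\|^2$ appears on the right, so an arbitrarily small gain of that form will suffice.

Since $\phi'(a)\ne0$, there is $\zeta\in C_0^\infty(-a,a)$ with $\int\zeta\phi\phi'=-1$. Let $\xi(s)=\int_0^\infty\ee^{-t}\omega(s+t)\,\D t$. Then $\xi-\dot\xi=\omega$, $|\xi|\le\gamma_0$ and $\xi^2\le CQ$. By \eqref{Qgen}, the function $g_1=f(s)\xi(s)\zeta(u)$ satisfies $\|\Phi g_1\|_{H^1}\le C(\|\dot f\|+\|\omega f\|)$. On its support $g_0=f(s)$, so the polarized forms of \eqref{gsr} and \eqref{tube} give
$$
q[\Phi g_0,\Phi g_1]\le-\int\gamma\xi f^2+C\|\dot f\|\,(\|\dot f\|+\|\omega f\|).
$$
Using $\gamma=\omega+\dot\omega$ and integrating by parts, we get $\int\gamma\xi f^2=\|\omega f\|^2-2\int\omega\xi f\dot f$. Thus for $0<\tau\le1$ the function $\psi=\Phi(g_0+\tau g_1)$ obeys
$$
q[\psi]\le C\|\dot f\|^2+C\|\dot f\|\,\|\omega f\|-(2\tau-C\tau^2)\|\omega f\|^2 .
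$$
Fix $\tau$ small. For $E\le1$ we arrive at
$$
q_E[\psi]\le C(\|\dot f\|^2+E\|f\|^2)-\tau\|\omega f\|^2 .
$$
The map $f\mapsto\psi$ is linear, and it is injective on any subspace where the right-hand side is negative definite. This proves the lower bound for $E\le1$. For $E>1$ we have $\NN(C^{-1}\omega^2;E)=0$ once $C\ge\gamma_0^2$.

\emph{Upper bound.} We may suppose that $E\le2\|v\|_\infty$, since otherwise $\NN_\Gamma(E)=0$. Let $\Phi g\in\HH_E$ and $q_E[\Phi g]<0$. On $S=\R\times(-b,b)$ both $\phi$ and $1-u\gamma$ are comparable to one. So \eqref{crude} implies, with a fixed constant $\Lambda$,
\begin{equation}\label{strip}
\iint_S\big(g_s^2+g_u^2+Eg^2\big)<\Lambda\iint_SQg^2 .
\end{equation}

Call an interval $[n,n+1]$, $n\in\mathbb Z$, \emph{bad} if $|\omega|\ge\delta$ somewhere within distance $r$ of it. Let $Y$ be the union of the other unit intervals, and let $f(s)$ be the mean of $g(s,\cdot)$ over $(-b,b)$. By \eqref{Qsmall} and the Poincar\'e inequality in $u$, we can fix $\delta$ and $r$ so that
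$$
\Lambda\iint_{Y\times(-b,b)}Qg^2\le C\|\omega f\|^2+\frac14\iint_S(g_s^2+g_u^2).
$$
Over each bad interval we require $g$ to be orthogonal to the first $M$ Neumann eigenfunctions of the rectangle $[n,n+1]\times(-b,b)$. For a large fixed $M$, the bad intervals then contribute at most $\frac14\iint_S(g_s^2+g_u^2)$ to the right-hand side of \eqref{strip}. Under these conditions \eqref{strip} gives $\|\dot f\|^2+E\|f\|^2<\Lambda_1\|\omega f\|^2$ with a fixed $\Lambda_1$. Consequently,
\begin{equation}\label{bad}
\NN_\Gamma(E)\le\NN(\Lambda_1\omega^2;E)+Mn_{\rm bad},
\end{equation}
where $n_{\rm bad}$ is the number of bad intervals.

It remains to absorb the last term. Take a maximal family of disjoint open intervals $I_1,\dots,I_m$ of length $\delta/(2\gamma_0)$ centred at points where $|\omega|\ge\delta$. Then $|\omega|\ge\delta/2$ on each $I_i$, and $Mn_{\rm bad}\le M_1m$ with a fixed $M_1$. Choose $\Lambda_2\ge\Lambda_1$ so large that, for all $E\le2\|v\|_\infty$, raising the coupling from $\Lambda_1$ to $\Lambda_2$ increases the Dirichlet counting function of each $I_i$ by at least $M_1+2$. If $m=\infty$, then $\NN(\Lambda_2\omega^2;E)=\infty$. If $m<\infty$, imposing Dirichlet conditions at the endpoints of the $I_i$ lowers the count by at most $2m$. Hence
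$$
\NN(\Lambda_2\omega^2;E)\ge\NN(\Lambda_1\omega^2;E)+M_1m ,
$$
and \eqref{bad} concludes the proof.
\end{proof}

Known facts about one-dimensional operators can now be transferred to the waveguide.

\begin{corollary}\label{c:main}
Assume (a)--(c), and let $\Gamma$ not be a straight line.
\begin{enumerate}[(i)]
\item Let $\ell$ be the infimum of the lengths of intervals $I$ with $|I|\int_I\omega^2\ge1$. Then
$$
0<c\,\ell^{-2}\le\epsilon_0-\inf\sigma(H_\Gamma)\le C\ell^{-2}.
$$
\item The spectrum below $\epsilon_0$ is discrete if and only if $\omega(s)\to0$ as $|s|\to\infty$. In that case $H_\Gamma$ has at least one eigenvalue below $\epsilon_0$.
\item In the same case these eigenvalues satisfy, with the value $\infty$ allowed,
$$
c\,\|\gamma\|_{H^{-1}(\R)}^2\le\sum_j(\epsilon_0-\lambda_j)^{1/2}\le C\,\|\gamma\|_{H^{-1}(\R)}^2 .
$$
\item Their number is at most $1+C\int|s|\,\omega(s)^2\,\D s$.
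\end{enumerate}
\end{corollary}
\begin{proof}
(i) Since $\omega$ is bounded and not identically zero, $0<\ell<\infty$. For the lower bound take an admissible $I$ with $|I|\le2\ell$. Use the trial function that equals one on $I$ and falls linearly to zero over the distance $4C|I|$, where $C\ge1$ is the constant of the theorem. For the upper bound split $\R$ into intervals $I$ of length $\ell/2$. On each of them $\int_I\omega^2\le2/\ell$ and $\sup_If^2\le\varepsilon\ell\int_I\dot f^2+C_\varepsilon\ell^{-1}\int_If^2$, with $\varepsilon$ as small as we wish.

(ii) If $\omega\to0$, then $\NN(C\omega^2;E)<\infty$ for all $E>0$. Otherwise, by Lipschitz continuity, $\omega^2$ has infinitely many widely separated bumps of a fixed size. Then $\NN(C^{-1}\omega^2;E)=\infty$ for small $E$.

(iii) We have $\|\gamma\|_{H^{-1}}=\|\omega\|_{L^2}$. For $W\ge0$ it is known that $\frac14\int W\le\sum_j\mu_j(W)^{1/2}\le\frac12\int W$; see \cite{Sch78} and \cite{HLT98}, respectively.

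(iv) This is the Bargmann bound $\NN(W;0)\le1+\int|s|W$ for $W\ge0$.
\end{proof}

\section{Asymptotic results}\label{s:asym}

We now determine the effective potential exactly in the regime of small curvature. Let $A=(h-\epsilon_0)^{1/2}$ act on the orthogonal complement of $\phi$ in $L^2(\R)$, where $A\ge c$. For $y\in H^1(\R)$ orthogonal to $\phi$ we put
$$
F_y(s)=\int_0^\infty\gamma(s-t)\,\ee^{-tA}y\,\D t,\qquad U(s)=\|F_{\phi'}(s)\|^2 .
$$
Then $(\partial_s+A)F_y=\gamma y$. Inserting $\gamma=\omega+\dot\omega$, we find
$$
F_y(s)=\omega(s)y+\int_0^\infty\omega(s-t)\,\ee^{-tA}(1-A)y\,\D t ,
$$
and therefore
\begin{equation}\label{FQ}
\|F_y(s)\|^2\le C\|y\|_{H^1}^2\,Q(s).
\end{equation}
In particular, $U\le CQ$.

\begin{theorem}\label{thm:sharp}
Assume (a)--(c). For every $\eta\in(0,1)$ there is a $\delta>0$, depending only on $\eta$ and $v,a,\kappa,b,\gamma_0,B$, with the following property. If $\limsup_{|s|\to\infty}|\gamma(s)|<\delta$, then for some integer $j_0$ and all $E\ge0$,
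$$
\NN(U-\eta Q;E)-j_0\le\NN_\Gamma(E)\le\NN(U+\eta Q;E)+j_0 .
$$
If $\|\gamma\|_\infty<\delta$, one can take $j_0=0$.
\end{theorem}
\begin{proof}
We choose first a large $R$ and then a small $\delta$. The symbol $o(1)$ denotes quantities that can be made arbitrarily small in this way. Fix $\chi\in C_0^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Set
$$
\chi_R=\chi(\cdot/R),\qquad \rho=\chi_R\phi^2,\qquad y=\rho'/(2\phi).
$$
Then $y\perp\phi$, $|y|\le C\phi$ and $\|y-\phi'\|_{H^1}=o(1)$. Writing $F=F_y$, we get from \eqref{FQ} that $\|F(s)\|^2=U(s)+o(1)Q(s)$. We also need $X(s)=\int_0^\infty\ee^{-tA}F(s+t)\,\D t$, which solves $(A-\partial_s)X=F$.

Let $J=\R$ if $\|\gamma\|_\infty<\delta$. Otherwise let $J=\{|s|>s_0\}$ with $s_0$ large. We can arrange that $|\gamma|+\sqrQ+\|F\|+\|X\|\le C\delta$ on $J$. For $s\in J$ and $|u|\le8R$, the unique point of $\Gamma$ nearest to $x(s,u)$ is $\Gamma(s)$. Indeed, by (c) any nearest point has its parameter in an interval around $s$ whose length is bounded in terms of $R$. On that interval $t\mapsto|x(s,u)-\Gamma(t)|^2$ is strictly convex for small $\delta$. So the coordinates $(s,u)$ are valid there, with metric factor $1+o(1)$. They cover $\{|d|\le8R\}$ except for a bounded set $K_0$, which is empty if $J=\R$.

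\emph{Step 1.} Suppose that $g=0$ near $K_0$, and that $g=f(s)+z(s,u)/\phi(u)$ for $|u|\le2R$. Here $f\in H^1(\R)$ and $z\in H^1(\R^2)$ vanish for $s\notin J$. Let $z^\perp(s,\cdot)$ be the part of $z(s,\cdot)$ orthogonal to $\phi$. Then
\begin{equation}\label{D}
\DD[z]:=\iint\phi^2|\nabla_{s,u}(z/\phi)|^2\,\D s\,\D u=\|\partial_sz\|^2+\|Az^\perp\|^2\ge\|(A-\partial_s)z^\perp\|^2,
\end{equation}
with equality if $z=z^\perp$. By \eqref{tube}, $P_\rho[g]=2\int\gamma f\langle y,z^\perp\rangle\,\D s+\OO(\delta)\|z\|^2$. Inserting $\gamma y=(\partial_s+A)F$ and integrating by parts, we obtain
\begin{equation}\label{Prho}
P_\rho[g]=2\int\big\langle fF,(A-\partial_s)z^\perp\big\rangle\,\D s+\OO(\delta)\big(\|\dot f\|^2+\|z\|^2\big).
\end{equation}

\emph{Step 2: upper bound.} Let $\Phi g\in\HH_E$ and $q_E[\Phi g]<0$. If $J=\R$, put $\hat g=g$. Otherwise put $\hat g=g\sin\varphi$, where $\varphi$ is smooth, vanishes near $K_0$, and equals $\frac\pi2$ outside a disc $K$. The IMS localization formula gives
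$$
q_E[\Phi g]\ge q_E[\Phi\hat g]-C_K\int_Kg^2 .
$$
Also $\EE[\hat g]\le2\EE[g]+C_K\int_Kg^2$ and $\GG[g]\le\GG[\hat g]+C_K\int_Kg^2$. We require $g$ to be orthogonal to the first $j_0$ Neumann eigenfunctions of $K$. With $j_0$ large and independent of $E$, this makes $C_K\int_Kg^2\le o(1)\EE[g]$.

Let $f(s)$ be the mean of $\hat g(s,\cdot)$ over $(-4R,4R)$ with the weight $\phi^2$, and let $z=\chi_{2R}\,\phi\,(\hat g-f)$. By \eqref{phi}, the integral of $\phi^2$ over the tail beyond $u$ is at most $C\phi(u)^2$. An integration by parts thus gives a Poincar\'e inequality uniform in $R$,
$$
\int_{-4R}^{4R}\phi^2(\hat g-f)^2\,\D u\le C\int_{-4R}^{4R}\phi^2\,\hat g_u^2\,\D u .
$$
We combine it with the orthogonality of $f$ and $\hat g-f$ and with $|\chi_{2R}'|\le C/R$. This yields $\|\dot f\|^2+\|z\|^2\le C\EE[g]$ and $\|\Phi\hat g\|^2\ge(1-o(1))\|f\|^2$, as well as
$$
\EE[\hat g]\ge\|\dot f\|^2+\DD[z]-o(1)\EE[g],\qquad \GG[g]\le C\int Qf^2+o(1)\EE[g].
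$$
Since $q[\Phi g]<0$, the last bound and \eqref{crude} imply $\EE[g]+\GG[g]\le C\int Qf^2$. Next, $\BB_R[\hat g]\le\BB_R[g]$, so Proposition~\ref{p:P}(i) and Lemma~\ref{l:far} give $|P_{\phi^2-\rho}[\hat g]|\le o(1)\int Qf^2$. We insert these bounds and \eqref{Prho} into \eqref{gsr}, and complete the square using \eqref{D}. The result is
$$
0>q_E[\Phi g]\ge\|\dot f\|^2+(1-o(1))E\|f\|^2-\int\big(U+o(1)Q\big)f^2 .
$$
As $f$ depends linearly on $g$ and $U\le CQ$, the upper bound follows.

\emph{Step 3: lower bound.} We may suppose that $E\le\sup U\le C$. Let $f\in H^1(\R)$. If $J\ne\R$, we require $f$ to vanish on a bounded interval so large that $f(s_x)$ and $\tilde f$ vanish near $K_0$. This lowers $\NN(U-\eta Q;E)$ by an amount bounded in $E$. Put $z=-fX$ and
$$
g=\chi_{4R}(d)f(s_x)+(1-\chi_{4R}(d))\tilde f+\chi_{2R}(u)\,z/\phi(u),\qquad \RR=\|\dot f\|^2+\int Qf^2 .
$$
We have $z=z^\perp$ and $(A-\partial_s)z=-fF+\dot fX$. Hence $\DD[z]=\|fF\|^2+o(1)\RR$ and $\|z\|^2\le C\DD[z]\le C\RR$.

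By Lemma~\ref{l:ext}, the region $|d|\ge4R$ contributes $o(1)\|\dot f\|^2$ to $\EE[g]$. In the rest of the plane, the cross term between $f$ and $z$ is $2\iint\phi\dot f\chi_{2R}\,\partial_sz$, up to $o(1)\RR$. It is $o(1)\RR$ itself, because $\partial_sz\perp\phi$ and $\|(1-\chi_{2R})\phi\|=o(1)$. Therefore
$$
\EE[g]\le\|\dot f\|^2+\|fF\|^2+o(1)\RR .
$$
Formula \eqref{Prho} gives $P_\rho[g]=-2\|fF\|^2+o(1)\RR$. Furthermore, \eqref{area}, \eqref{w} and Lemma~\ref{l:ext} give
$$
\BB_R[g]\le C\ee^{-\kappa R}\RR+C\ee^{\kappa R/2}\delta^2\|z\|^2=o(1)\RR ,
$$
so $P_{\phi^2-\rho}[g]=o(1)\RR$ by Proposition~\ref{p:P}(i). Finally, $\|z\|\le C\delta\|f\|$, and thus $\|\Phi g\|^2\le(1+o(1))\|f\|^2+o(1)\|\dot f\|^2$. Altogether,
$$
q_E[\Phi g]\le(1+o(1))\big(\|\dot f\|^2+E\|f\|^2\big)-\int\big(U-o(1)Q\big)f^2 ,
$$
which proves the lower bound.
\end{proof}

To state the consequences we introduce the positive function
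$$
m(p)=\|(A+ip)^{-1}\phi'\|^2=\big\langle\phi',(h-\epsilon_0+p^2)^{-1}\phi'\big\rangle .
$$
The identity $(h-\epsilon_0)(u\phi)=-2\phi'$ shows that $m(0)=\frac14$ for every profile. Hence $U=\frac14\gamma^2$ for constant curvature. The first corollary answers the question about weak bends raised in \cite[Sec.~9]{Ex20}. For its hard-wall and leaky counterparts see \cite{DE95} and \cite{EKo15}.

\begin{corollary}
Assume (a). Let $\gamma\not\equiv0$ be bounded and continuous with $\int(1+|s|)|\gamma|<\infty$, and let $\Gamma_\beta$ have curvature $\beta\gamma$. For small $\beta\ne0$ the spectrum of $H_{\Gamma_\beta}$ below $\epsilon_0$ consists of one simple eigenvalue, and
$$
\lambda(\beta)=\epsilon_0-\frac{\beta^4}{4}\Big(\int_\R m(p)\,|\hat\gamma(p)|^2\,\D p\Big)^2+o(\beta^4),
$$
where $\hat\gamma$ is the unitary Fourier transform of $\gamma$.
\end{corollary}
\begin{proof}
For small $\beta$ the curves are graphs of small slope and curvature, so (b) and (c) hold uniformly. By Corollary~\ref{c:main} there is exactly one eigenvalue. If $\int(1+|s|)|W|<\infty$ and $\int W>0$, then $\mu_1(\beta^2W)^{1/2}=\frac12\beta^2\int W+o(\beta^2)$ by \cite{Kl77}. Apply this to $W=U\pm\eta Q$, computed for $\gamma$, and use Theorem~\ref{thm:sharp} with $j_0=0$. It remains to let $\eta\to0$ and to note that $\int U=\int m|\hat\gamma|^2$.
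\end{proof}

\begin{corollary}
Assume (a)--(c), and let $\gamma(s)=|s|^{-\alpha}(\gamma_\pm(s)+o(1))$ as $s\to\pm\infty$. Here $0<\alpha\le1$, and $\gamma_\pm$ are continuous periodic functions, not both zero, with Fourier series $\sum_nc^\pm_n\ee^{ip^\pm_ns}$. Put $u_\pm=\sum_nm(p_n^\pm)|c^\pm_n|^2$. Then, as $E\to0+$,
\begin{align*}
\NN_\Gamma(E)&\sim\frac1\pi\sum_\pm\int_0^\infty\big(u_\pm s^{-2\alpha}-E\big)_+^{1/2}\,\D s&&\text{if } \alpha<1,\\
\NN_\Gamma(E)&=\frac{|\ln E|}{2\pi}\sum_\pm\big(u_\pm-\tfrac14\big)_+^{1/2}+o(|\ln E|)&&\text{if } \alpha=1 .
\end{align*}
If $\alpha=1$ and both $u_\pm<\frac14$, there are only finitely many eigenvalues below $\epsilon_0$.
\end{corollary}
\begin{proof}
We have $Q=\OO(|s|^{-2\alpha})$ and $U=|s|^{-2\alpha}(U_\pm+o(1))$, where $U_\pm$ is periodic with mean $u_\pm$ by Parseval's identity. Hence $U-u_\pm|s|^{-2\alpha}=\dot T+o(|s|^{-2\alpha})$ with $T=\OO(|s|^{-2\alpha})$. Moreover, $|\int\dot Tf^2|\le\eta\|\dot f\|^2+\eta^{-1}\int T^2f^2$. By Theorem~\ref{thm:sharp}, for every $\eta>0$ the function $\NN_\Gamma$ lies, up to additive constants, between the counting functions of potentials equal to $(u_\pm-\eta)|s|^{-2\alpha}$ and $(u_\pm+\eta)|s|^{-2\alpha}$ for large $\pm s$. For these potentials the stated formulae are the classical Weyl law if $\alpha<1$, and the result of \cite{KS88} if $\alpha=1$. Finiteness follows from Hardy's inequality.
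\end{proof}

As an example, take a guide whose two ends are interlaced logarithmic spirals, so that $\gamma\sim c/s$. It has finitely many bound states for $|c|<1$ and infinitely many for $|c|>1$, whatever the profile. The critical spiral meets the rays from its centre at $45^\circ$.

\section{Concluding remarks}

Theorem~\ref{thm:main} reduces questions about the number and size of the binding energies to one dimension, up to constants that we have not tried to optimize. Several problems are not settled by it.
\begin{enumerate}[(i)]
\item Some separation of the distant parts of $\Gamma$ is necessary. For a U-shaped curve and an attractive profile, tunnelling between the parallel ends pushes the essential spectrum below $\epsilon_0$, although $\omega\to0$. We do not know the optimal constant in (c). Without (c) we expect a comparison operator with nonlocal terms.
\item Assumption (a) excludes critical profiles, for which $h$ has a threshold resonance instead of an eigenvalue \cite{EV24}. The transverse state is then not localized, and a one-dimensional comparison should not be expected.
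\item Lemma~\ref{l:cut} uses the topology of the plane. It is natural to ask for an analogue of Theorem~\ref{thm:main} in three dimensions, where bending competes with twisting \cite{Ex22,ES26}.
\item For polygonal and branched channels the cut locus reaches the curve. For a network, the comparison operator should act on a metric graph.
\end{enumerate}

\end{document}
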